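\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{\mathsf{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rate}{\mathfrak{r}}
\allowdisplaybreaks

\begin{document}

\title{The Price of Few Replicas: Sharp Sample Complexity of\\ Estimating Quantum State Moments with Bounded Joint Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how the cost of estimating a nonlinear property of a quantum state depends on the number of copies that can be measured together. We wish to estimate the moment $\tr(\rho^t)$ of an unknown $d$-dimensional state to within $\eps$, and each measurement may act on at most $s<t$ copies. The optimal dependence on $d$ was known only for $s=1$ and for $s\ge t/2$. In all other cases the best lower bound was of order $\sqrt d$.

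We determine the optimal dependence for all fixed $s<t$. With adaptive measurements the sample complexity is of order
\[
\frac1{\eps^2}+\Big(\frac{d^{h}}{\eps^2}\Big)^{1/(h+1)},\qquad h=\lceil\log_2(t/s)\rceil ,
\]
and with nonadaptive measurements the same formula holds with $h=\lceil t/s\rceil-1$. The bounds match up to constants when $\eps\ge d^{-1/2+\gamma}$, for any fixed $\gamma>0$, and when $\eps\le d^{-1/2}$. In between they match up to a factor $d^{o(1)}$. The dependence on $\eps$ is new even for $s=1$ once $t\geq 3$. The results extend to the quantities $\tr(O\rho^t)$ used in virtual distillation, and they yield almost linear lower bounds for estimating the largest eigenvalue with any bounded number of replicas.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\rho$ be an unknown quantum state on $\C^d$, of which we can request independent copies. Suppose that we want to know
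\[
\tr(\rho^t),\qquad\text{or more generally}\qquad \tr(O\rho^t),
\]
for an integer $t\ge2$ and a known observable $O$. These quantities determine R\'enyi entropies, and they are the quantities measured in error mitigation by virtual distillation \cite{Huggins,Koczor}. If $t$ copies can be measured jointly, the generalized swap test \cite{Ekert} achieves accuracy $\eps$ with $O(\eps^{-2})$ copies, whatever the dimension.

Joint measurements are expensive, and so it is natural to limit each measurement to $s$ copies, also called replicas. How the power of an experiment grows with $s$ is a basic question in quantum learning theory \cite{CCHL,CCHLhier,Noller}. For moments, the two ends of the range are understood. Ye, Liu and Deng \cite{YLD} proved that order $\sqrt d$ copies are necessary whenever $s<t$, and that this is essentially enough when $s\ge t/2$. Liu \cite{Liu} recently settled the case $s=1$ at constant accuracy, where the exponent of $d$ is $\lceil\log_2t\rceil/(1+\lceil\log_2t\rceil)$.

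Between these ends, that is for $2\le s<t/2$, a polynomial gap has remained. The first open case is the fifth moment with two-copy measurements, for which the results above give a lower bound $d^{1/2}$ and an upper bound $d^{3/4}$. To our knowledge, no lower bound of larger order than $\sqrt d$ was known at constant accuracy for any moment once $s\ge2$. The dependence on $\eps$ was also open, and it is the first question listed in \cite{YLD}.

This paper answers both questions. Informally, for fixed $s<t$:
\begin{itemize}
\item[1.] estimating $\tr(\rho^t)$ with $s$-copy measurements has the same cost, up to constants, as estimating $\tr(\rho^{\lceil t/s\rceil})$ with single-copy measurements; in the example above the answer is $d^{2/3}$;
\item[2.] if the exponent of $d$ is $h/(h+1)$, then the exponent of $1/\eps$ is $2/(h+1)$, until the rate $\eps^{-2}$ takes over;
\item[3.] adaptivity improves the exponent of $d$ if and only if $t>3s$.
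\end{itemize}
There is one narrow range in which our bounds do not match up to constants, namely $d^{-1/2}<\eps<d^{-1/2+o(1)}$. There they differ by a factor $d^{o(1)}$.

\section{Problem formulation}

\subsection{Measurement model}

\begin{defn}[\textbf{$s$-replica protocol}]
An $s$-replica protocol with $n$ rounds starts from a classical random seed. In each round it applies a POVM on $(\C^d)^{\otimes s}$ to $s$ fresh copies of $\rho$ and keeps only the classical outcome. The POVM may depend on the seed and on all earlier outcomes. The protocol is \emph{nonadaptive} if the POVMs depend on the seed alone. The seed and the outcomes form the \emph{record}.
\end{defn}

A round may ignore some of its copies. As $s$ is fixed, counting rounds and counting copies are equivalent up to a constant factor.

\subsection{Our goal}

Fix integers $t>s\ge1$. Let $n_{\mathsf{ad}}(d,\eps)$ be the least number of rounds with which some $s$-replica protocol estimates $\tr(\rho^t)$ to within $\eps$, with probability at least $2/3$, for every state $\rho$ on $\C^d$. Let $n_{\mathsf{non}}(d,\eps)$ be the same quantity for nonadaptive protocols. We aim to determine both.

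To treat the two classes together, define the \emph{level} of an integer $m$ by
\begin{equation}\label{eq:level}
\ell(m)=\begin{cases}\min\{j\ge0:\ m\le(2^j-1)s\}&\text{for adaptive protocols},\\ \min\{j\ge0:\ m\le js\}&\text{for nonadaptive protocols}.\end{cases}
\end{equation}
In both cases $\ell$ is nondecreasing and unbounded, and
\begin{equation}\label{eq:level-step}
\ell(m)\le 1+\ell(m-s).
\end{equation}
In the adaptive case we also have
\begin{equation}\label{eq:level-half}
\ell(m)\le1+\ell(m')\qquad\text{whenever } m\le 2m'+s.
\end{equation}
Throughout, $h=\ell(t-s)$. Thus $h=\lceil\log_2(t/s)\rceil$ in the adaptive case and $h=\lceil t/s\rceil-1$ in the nonadaptive case. The rate of interest is
\[
\rate_h(d,\eps)=\eps^{-2}+\big(d^h/\eps^2\big)^{1/(h+1)}.
\]
Its second term dominates when $\eps\ge d^{-1/2}$, and its first term dominates otherwise.

\subsection{Notation}

We write $A^*$ for the adjoint, $\|A\|$ for the operator norm, and $\|A\|_\F$ for the Euclidean norm of the entries of a matrix or tensor. For an operator $W$ on a tensor product, $\tr_{J^c}W$ is its partial trace onto the factors in $J$. A standard complex Gaussian vector $g$ has independent entries with $\E|g_a|^2=1$. We set $[n]=\{1,\dots,n\}$ and $(s)_r=s(s-1)\cdots(s-r+1)$. For a random element $Y$ of a Hilbert space, $\Var Y=\E\|Y-\E Y\|^2$. The symbols $C$, $c$, $\lesssim$ and $\asymp$ involve constants that may depend on $s$, $t$ and other parameters declared fixed, but never on $d$, $n$, $\eps$, the state or the protocol.

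\section{Preliminaries}

\subsection{Rank-one measurements and the likelihood}

Every POVM on $(\C^d)^{\otimes s}$ can be simulated by classical post-processing of a POVM of the form $d^s\,\Psi\Psi^*\mu(\mathrm d\Psi)$, where $\mu$ is a probability measure on unit vectors with
\begin{equation}\label{eq:isotropy}
d^s\int\Psi\Psi^*\,\mu(\mathrm d\Psi)=I .
\end{equation}
For lower bounds we may therefore assume that the outcomes are unit vectors $\Psi_1,\dots,\Psi_n$. We may also fix the seed, since total variation bounds that hold for every seed can be averaged.

Let $\nu$ be the law of the record when the input is $I/d$. When the input is $X/\tr X$ with $X\succ0$, the record has density
\begin{equation}\label{eq:likelihood}
f(X)=\Big(\frac d{\tr X}\Big)^{sn}\prod_{i=1}^n\varphi_i(X),\qquad \varphi_i(X)=\Psi_i^*X^{\otimes s}\Psi_i,
\end{equation}
with respect to $\nu$. We denote expectation and variance under this law by $\E_X$ and $\Var_X$.

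For a fixed record, $f$ is a rational function of the $d^2$ entries of $X$. Let $\D$ be the matrix of commuting differential operators $\D_{ab}=\partial/\partial X_{ba}$. Then $\mathrm df=\tr(\D f\,\mathrm dX)$, and $\D^mf$ is the matrix with entries
\[
(\D^mf)_{ab}=\sum_{c_1,\dots,c_{m-1}}\D_{ac_1}\D_{c_1c_2}\cdots\D_{c_{m-1}b}\,f .
\]

\subsection{Signed measurements}

Our protocols use joint measurements only through the following known variant of the swap test \cite{Ekert,ZhouLiu,YLD}.

\begin{lem}\label{lem:signed}
Let $1\le r\le s$, and let $M$ be a POVM on $\C^d$. One round can produce a sign $\sigma\in\{\pm1\}$ and an outcome $x$ such that $x$ has law $\tr(M(\mathrm dx)\rho)$ and, for every integrable $\phi$,
\[
\E[\sigma\phi(x)]=\int\phi(x)\tr\big(M(\mathrm dx)\rho^r\big).
\]
\end{lem}

\begin{proof}
Let $\Pi$ be the cyclic shift of $r$ copies. Apply the instrument with Kraus operators $(I+\sigma\Pi)/2$. Given $\sigma$, the unnormalized state of the first copy is $(\rho+\sigma\rho^r)/2$. Now measure that copy with $M$.
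\end{proof}

We call this \emph{measuring $M$ with exponent $r$}.

\section{Sample complexity of adaptive protocols}

\subsection{Main results}

\subsubsection{A master bound}

All of our dimension-dependent lower bounds come from one family of random states. Choose $\theta_0=\theta_0(t)>0$ so small that, for $0\le\theta\le\theta_0$, the equation $\prod_{j=1}^t(x-j)=\theta$ has distinct positive roots $a_1(\theta)<\dots<a_t(\theta)$. Their sum $S=t(t+1)/2$ does not depend on $\theta$. Implicit differentiation gives $\dot a_j=\prod_{i\ne j}(a_j-a_i)^{-1}$. Hence $\sum_j\dot a_j\phi(a_j)$ is the divided difference of $\phi$ at $a_1,\dots,a_t$, and in particular
\begin{equation}\label{eq:beta}
\beta_m:=\sum_{j=1}^t\dot a_ja_j^{m-1}=\begin{cases}0,&1\le m<t,\\1,&m=t.\end{cases}
\end{equation}
With independent standard complex Gaussian vectors $g_1,\dots,g_t\in\C^d$, set
\[
X_\theta=I+\sum_{j=1}^ta_j(\theta)\,g_jg_j^*,\qquad \rho_\theta=\frac{X_\theta}{\tr X_\theta}.
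\]
Let $P_\theta$ be the law of the record when $\rho_\theta$ is drawn once and the protocol is run on copies of it.

\begin{thm}[\textbf{Indistinguishability}]\label{thm:master}
Fix $t>s\ge1$ and $0<\gamma<1$. For every $s$-replica protocol with $n\le d^{1-\gamma}$ rounds,
\[
\mathsf{TV}(P_0,P_\theta)\le C\,\theta\sqrt{\frac{n^{h+1}}{d^{h}}},\qquad 0\le\theta\le\theta_0,
\]
where $h=\lceil\log_2(t/s)\rceil$. If the protocol is nonadaptive, the bound holds with $h=\lceil t/s\rceil-1$.
\end{thm}

The spectrum of $\rho_\theta$ is easy to locate. Put $\lambda_j(\theta)=a_j(\theta)/(1+S)$.

\begin{lem}\label{lem:spectrum}
Let $d>t$. With probability at least $0.99$, the $t$ largest eigenvalues of $\rho_\theta$ lie within $Cd^{-1/2}$ of $\lambda_t(\theta),\dots,\lambda_1(\theta)$. The other eigenvalues are at most $1/d$.
\end{lem}

\begin{proof}
The nonzero eigenvalues of $X_\theta-I$ are those of the $t\times t$ matrix $(\sqrt{a_ia_j}\,g_i^*g_j)_{ij}$. This matrix has mean $d\cdot\mathsf{diag}(a_j)$, and its entries have variance $O(d)$. Apply the inequalities of Chebyshev and Weyl, and use $\tr X_\theta\ge d$.
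\end{proof}

\subsubsection{Estimation of moments}

\begin{thm}[\textbf{Adaptive protocols}]\label{thm:adaptive}
Fix $t>s\ge1$ and let $h=\lceil\log_2(t/s)\rceil$.
\begin{itemize}
\item[(a)] For every $0<\eps<1$ and every Hermitian $O$ with $\|O\|\le1$, there is an $s$-replica protocol with at most $C\,\rate_h(d,\eps)$ rounds that estimates $\tr(O\rho^t)$ to within $\eps$ with probability at least $2/3$, for every state $\rho$.
\item[(b)] There is $\eps_0=\eps_0(t)>0$ such that, for every fixed $0<\gamma<1$, all $d\ge2$ and all $\eps\le\eps_0$,
\[
n_{\mathsf{ad}}(d,\eps)\gtrsim \eps^{-2}+\min\Big\{\big(d^h/\eps^2\big)^{1/(h+1)},\ d^{1-\gamma}\Big\}.
\]
\end{itemize}
Consequently, for every fixed $\gamma>0$, we have $n_{\mathsf{ad}}(d,\eps)\asymp\rate_h(d,\eps)$ for all $\eps\le\eps_0$ outside the interval $(d^{-1/2},d^{-1/2+\gamma})$.
\end{thm}

\begin{proof}
Part (a) is proved in Section~\ref{sec:upper}. We prove (b).

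The states $\mathsf{diag}(p,1-p,0,\dots,0)$ with $p=3/4$ and $p=3/4+C\eps$ have $t$-th moments more than $2\eps$ apart. They commute, so telling them apart is as hard as telling apart two coins. This takes order $\eps^{-2}$ copies, and (b) follows whenever $\eps\le C_0d^{-1/2}$, for any constant $C_0$.

Now suppose that $\eps>C_0d^{-1/2}$ with $C_0$ large. By \eqref{eq:beta}, the sum $\sum_j\lambda_j(\theta)^t$ has constant derivative $t(1+S)^{-t}$. Take $\theta=5\eps(1+S)^t/t$, which is at most $\theta_0$ if $\eps_0$ is small. By Lemma~\ref{lem:spectrum}, the moments $\tr(\rho_0^t)$ and $\tr(\rho_\theta^t)$ each lie, with probability $0.99$, within $\eps$ of two numbers that are $5\eps$ apart. An $\eps$-accurate estimator therefore gives a test between $P_0$ and $P_\theta$ with both error probabilities at most $1/3+0.01$. This forces $\mathsf{TV}(P_0,P_\theta)\ge0.3$. By Theorem~\ref{thm:master}, either $n>d^{1-\gamma}$ or $n^{h+1}\gtrsim d^h/\eps^2$.

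For the last assertion, note that $\eps\ge d^{-1/2+\gamma}$ implies $(d^h/\eps^2)^{1/(h+1)}\le d^{1-2\gamma/(h+1)}$, and apply (b) with $2\gamma/(h+1)$ in place of $\gamma$.
\end{proof}

\paragraph{Comparison to earlier multi-replica bounds.}
For fixed $s<t$, the lower bound of \cite{YLD} is of order $\sqrt d\,\eps^{-1/t}$; see also \cite{Zeng} for a bound of order $\sqrt d$. These arguments compare each hard ensemble with a source that is independent across rounds. Such a comparison breaks down after about $\sqrt d$ rounds. For $t>2s$, Theorem~\ref{thm:adaptive} improves the lower bound by a power of $d$. For $s<t\le2s$ it gives the rate $\sqrt d/\eps+\eps^{-2}$. This shows that the upper bound of \cite{YLD} has the right dependence on $\eps$, and it removes the logarithmic factors from that bound.

\paragraph{Comparison to single-copy bounds.}
The closest earlier work is that of Liu \cite{Liu}, who proved the case $s=1$ with constant $\eps$. Our lower bound follows the same plan as his. One moves along a path of Gaussian ensembles with matched moments, differentiates the likelihood, colours the rounds at random, and applies a martingale estimate that halves the length of a matrix product at each step. For $s\ge2$ the objects to be bounded are no longer matrix products, because one entangled outcome can enter at several places. Handling this is the main new step. Our upper bound also uses his idea of filtering fresh copies with earlier outcomes, but our estimator is exactly unbiased, and this yields the dependence on $\eps$. For the purity ($t=2$, $s=1$) that dependence has been studied in \cite{GHYZ,LeeWadhwa,LLTQL}, and we claim no novelty in that case.

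\subsection{Applications}

\noindent{\bf Virtual distillation.} Theorem~\ref{thm:adaptive}(a) covers every bounded observable. It is also optimal for each observable in a large class that includes all Pauli strings.

\begin{cor}\label{cor:observable}
Fix $\eta>0$, and let $O$ be Hermitian with $\|O\|\le1$ and $\tr|O|\ge\eta d$. For large $d$, the lower bound of Theorem~\ref{thm:adaptive}(b) holds for estimating $\tr(O\rho^t)$, with $\eps_0$ and the implicit constant depending also on $\eta$.
\end{cor}

\begin{proof}
Let $d'=\lfloor\eta d/8\rfloor$. At least $2d'$ eigenvalues of $O$ have the same sign and modulus at least $\eta/2$. Select $2d'$ of them and let $\mu$ be their median. Pair each eigenvector from the upper half with one from the lower half. In the span of each pair, choose a unit vector $v$ with $v^*Ov=\mu$. The compression of $O$ to the span of these $d'$ vectors is $\mu I$. For states supported there, $\tr(O\rho^t)=\mu\tr(\rho^t)$.
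\end{proof}

\noindent{\bf The largest eigenvalue and non-integer powers.} With unrestricted measurements, $O(\eps^{-2})$ copies suffice to estimate the largest eigenvalue of $\rho$ \cite{OW}. With single-copy measurements, $O(d/\eps^2)$ copies suffice by tomography in operator norm \cite{GKKT}. No bounded number of replicas improves the latter exponent of $d$ at all accuracies.

\begin{cor}\label{cor:spectral}
Fix $s\ge1$, $\eta>0$ and a non-integer $\alpha>1$. There is a constant $\eps>0$ such that, for large $d$, every $s$-replica protocol that estimates $\|\rho\|$ to within $\eps$ needs $\gtrsim d^{1-\eta}$ rounds. The same is true for $\tr(\rho^\alpha)$.
\end{cor}

\begin{proof}
Choose $t>s$ with $1/(h+1)\le\eta$. Since $\dot a_t>0$, we have $\lambda_t(\theta_0)\ne\lambda_t(0)$. The derivative of $\sum_j\lambda_j(\theta)^\alpha$ is a nonzero multiple of a divided difference of $x^{\alpha-1}$ of order $t-1$. It never vanishes, because the $(t-1)$-th derivative of $x^{\alpha-1}$ has no positive zero. The $d-t$ small eigenvalues contribute at most $d^{1-\alpha}$ to $\tr(\rho_\theta^\alpha)$. By Lemma~\ref{lem:spectrum}, each of the two functionals therefore separates $\rho_0$ from $\rho_{\theta_0}$ by a constant. Apply Theorem~\ref{thm:master} with $\gamma=1/(h+1)$.
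\end{proof}

For such spectral quantities, the bounds of \cite{YLD} are of order $\sqrt d$.

\subsection{Why only the ratio \texorpdfstring{$t/s$}{t/s} matters}

This subsection is informal and is not used in the proofs. Suppose that we hold two independent low-rank estimates of $\rho^k$. We can use them to steer a measurement that estimates their product with $\rho^s$ inserted in the middle. The exponent then grows from $k$ to $2k+s$, while the fraction of useful rounds drops by a factor $n/d$. After $j$ steps we reach $\rho^{(2^j-1)s}$, which explains \eqref{eq:level}.

One might hope to do better. An entangled outcome on $s$ copies can connect $s+1$ earlier estimates, which suggests that the exponent could grow by a factor $s+1$ at each step. Our lower bound shows that it cannot. An outcome $\Psi\Psi^*$ has two sides, $\Psi$ and $\Psi^*$. We may choose either side, and \emph{all} the estimates attached to that side reduce the success probability, multiplicatively. One of the two sides is attached to at least half of the total exponent.

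\subsection{Proof of Theorem~\ref{thm:master}}

Write $\delta=n/d$, so that $1/d\le\delta\le d^{-\gamma}$. The proof rests on the following bounds for higher derivatives of the likelihood, which are established in Appendix~\ref{app:derivatives}.

\begin{lem}[\textbf{Higher derivatives of the likelihood}]\label{lem:derivatives}
Fix $m\ge1$. For every protocol with $n\le d^{1-\gamma}$ rounds and every $X\succeq I$,
\[
\E_X\Big|\frac{\tr\D^mf}{f}\Big|^2\lesssim n\,\delta^{\ell(m-s)},\qquad
\E_X\Big\|\frac{\D^mf}{f}\Big\|_\F^2\lesssim d\,\delta^{\ell(m)} .
\]
\end{lem}

The density of $P_\theta$ with respect to $\nu$ is $p_\theta=\E f(X_\theta)$, where the expectation is over $g_1,\dots,g_t$. Since $\tr X_\theta\ge d$, all derivatives of $f$ at $X_\theta$ grow at most polynomially in the $g_j$, uniformly in the record. This justifies the interchanges below. First,
\[
\dot p_\theta=\sum_{j=1}^t\dot a_j\,\E\big[g_j^*(\D f)g_j\big].
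\]
For a standard complex Gaussian vector $g$, integration by parts gives $\E[\bar g_a\phi]=\E[\partial\phi/\partial g_a]$. For $g=g_j$ we have $\partial X_{ac}/\partial g_a=a_j\bar g_c$. It follows that
\[
\E\big[g_j^*(\D^mf)g_j\big]=\E\big[\tr\D^mf\big]+a_j\,\E\big[g_j^*(\D^{m+1}f)g_j\big].
\]
Iterating this identity produces a Neumann series in $a_j\D$. We stop it at a fixed order $K>t$. By \eqref{eq:beta}, the terms of order less than $t$ cancel in the sum over $j$, and we are left with
\begin{equation}\label{eq:neumann}
\dot p_\theta=\sum_{m=t}^{K-1}\beta_m\,\E\big[\tr\D^mf\big]+\sum_{j=1}^t\dot a_ja_j^{K-1}\,\E\big[g_j^*(\D^Kf)g_j\big].
\end{equation}
The coefficients are bounded on $[0,\theta_0]$. Integrate the absolute value of \eqref{eq:neumann} against $\nu$, and apply Lemma~\ref{lem:derivatives} conditionally on $g_1,\dots,g_t$. Since $\ell(m-s)\ge h$ for $m\ge t$, and $\E\|g_j\|^2=d$,
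\[
\int|\dot p_\theta|\,\mathrm d\nu\lesssim\sqrt{n\delta^h}+d\sqrt{d\,\delta^{\ell(K)}} .
\]
Choose $K$ with $\ell(K)\ge h+3/\gamma$. Then the second term is at most $\delta^{h/2}$. Integrating over $\theta$ proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:adaptive}(a)}\label{sec:upper}

The protocol works in batches of $N$ rounds. Put $R=1+d/N$ and assume that $R^h\le N$. In the analysis only, we use the weight
\[
\Omega=I/d+\rho+O\rho O,\qquad w(A)=\tr(A^*\Omega A).
\]
Note that $\tr\Omega\le3$.

\begin{defn}\label{def:estimate}
Let $A$ and $B$ be random matrices with $d$ rows and a common number of columns, and let $Y=\Omega^{1/2}AB^*\Omega^{1/2}$. We call $(A,B)$ a \emph{level-$j$ estimate} of $\rho^k$ if:
\begin{itemize}
\item[(i)] $\E[AB^*]=\rho^k$;
\item[(ii)] each of $w(A)$, $w(B)$, $\|A\|^2/R^j$ and $\|B\|^2/R^j$ has $L^p$ norm at most $C_p$, for every $p<\infty$;
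\item[(iii)] $\Var Y\lesssim R^j/N$, and $\Var\tr(MY)\lesssim R^j/N$ for every fixed $M$ with $\|M\|\le1$.
\end{itemize}
\end{defn}

The pair $(I,I)$ is an estimate of $\rho^0$ at every level. Two independent estimates $(A_1,B_1)$ and $(A_2,B_2)$ can be merged as follows. Fix $1\le r\le s$, and put
\[
F=[\,B_1\ \ A_2\,],\qquad \Lambda=1+\|B_1\|^2+\|A_2\|^2 .
\]
Let $\mathcal N$ be the standard complex Gaussian law of a vector $z=(x,y)$, split according to the two blocks of $F$. Consider the POVM with elements $\Lambda^{-1}Fzz^*F^*\,\mathcal N(\mathrm dz)$ and one null element $I-FF^*/\Lambda$. Measure it with exponent $r$ in $N$ rounds. If the non-null results are $(\sigma_i,x_i,y_i)$ for $1\le i\le L$, output
\begin{equation}\label{eq:merge}
A=\sqrt{\Lambda/N}\,A_1[\,\sigma_1x_1\ \cdots\ \sigma_Lx_L\,],\qquad B=\sqrt{\Lambda/N}\,B_2[\,y_1\ \cdots\ y_L\,].
\end{equation}

\begin{lem}[\textbf{Merging}]\label{lem:merge}
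Let $j<h$. If $(A_1,B_1)$ and $(A_2,B_2)$ are independent level-$j$ estimates of $\rho^{k_1}$ and $\rho^{k_2}$, then \eqref{eq:merge} is a level-$(j+1)$ estimate of $\rho^{k_1+r+k_2}$.
\end{lem}

\begin{proof}
See Appendix~\ref{app:merge}.
\end{proof}

\begin{remark}
The outcome $zz^*$ is biased by a multiple of the identity. This bias sits in the diagonal blocks, whereas \eqref{eq:merge} uses only the off-diagonal block $xy^*$, with independent estimates on its two sides. Bias removal by an asymmetric block arrangement of independent samples appears, for noisy low-rank matrices, in \cite{CCF}.
\end{remark}

By induction, fewer than $2^j$ batches give a level-$j$ estimate of $\rho^k$ for any $0\le k\le(2^j-1)s$ and $j\le h$. Since $t\le2^hs$, we can write $t=k+r$ with $0\le k\le(2^h-1)s$ and $1\le r\le s$. Let $(A,B)$ be a level-$h$ estimate of $\rho^k$, and now put $\Lambda=1+\|A\|^2+\|B\|^2$. The operators
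\begin{equation}\label{eq:polar}
M_\omega=\frac{(OA+\omega B)(OA+\omega B)^*}{4\Lambda},\qquad\omega\in\{1,\mathrm i,-1,-\mathrm i\},
\end{equation}
satisfy $\sum_\omega M_\omega=(OAA^*O+BB^*)/\Lambda\preceq I$ and $\sum_\omega\omega M_\omega=OAB^*/\Lambda$. Complete them to a POVM with a null outcome $\omega=0$. Measure this POVM with exponent $r$ in $N$ further rounds, and output the average of $\Lambda\sigma\omega$.

Given $(A,B)$, the output has mean $\tr(\rho^rOAB^*)$ and variance at most $\Lambda(w(A)+w(B))/N$. The conditional mean equals $\tr(MY)$ with
\[
M=\big(\Omega^{-1/2}\rho^{1/2}\big)\,\rho^{r-1}\,\big(\rho^{1/2}O\,\Omega^{-1/2}\big),
\]
and each of the three factors is a contraction. By Definition~\ref{def:estimate}, the output is an unbiased estimator of $\tr(O\rho^t)$ with variance
\[
\lesssim \frac{R^h}{N}\lesssim\frac1N+\frac{d^h}{N^{h+1}} .
\]
Take $N$ to be a large constant multiple of $\rate_h(d,\eps)$. Then $R^h\le N$, and the variance is at most $\eps^2/3$. Chebyshev's inequality completes the proof. The protocol uses at most $2^hN$ rounds. \qed

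\section{Extension: nonadaptive protocols}

\subsection{Main result}

\begin{thm}[\textbf{Nonadaptive protocols}]\label{thm:nonadaptive}
Fix $t>s\ge1$ and let $h=\lceil t/s\rceil-1$. Both parts of Theorem~\ref{thm:adaptive} hold for nonadaptive protocols with this value of $h$. In particular, for every sufficiently small constant $\eps$,
\[
n_{\mathsf{non}}(d,\eps)\asymp d^{\,1-1/\lceil t/s\rceil}.
\]
\end{thm}

For $s=1$ and constant $\eps$, the upper bound is due to Li et al.~\cite{LCQYZ} and the lower bound to Liu \cite{Liu}. With $q=\lceil t/s\rceil$, we have $\lceil\log_2q\rceil<q-1$ exactly when $q\ge4$. So adaptivity improves the exponent exactly when $t>3s$.

\subsection{Proof of Theorem~\ref{thm:nonadaptive}}

The lower bound follows from the nonadaptive case of Theorem~\ref{thm:master}, by the argument already given for Theorem~\ref{thm:adaptive}(b). For the upper bound we use a collision estimator, as in \cite{LCQYZ}, arranged so that it is unbiased.

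Write $t=r_1+\dots+r_q$ with $q=h+1$ and $1\le r_k\le s$. The seed consists of independent $d\times d$ matrices $G_1,\dots,G_q$ with independent complex Gaussian entries of variance $1/d$. Let $x_{k,a}$ be the $a$-th column of $G_k$, and define
\[
x_{q+1,a}=Ox_{1,a},\qquad u_{k,a}=x_{k,a}^*\rho^{r_k}x_{k+1,a},\qquad b_a=\sum_{k=1}^{q+1}x_{k,a}^*\rho\,x_{k,a},\qquad\Lambda=2\max_k\|G_k\|^2 .
\]
Then $|u_{k,a}|\le b_a$, and both $d\,b_a$ and $\Lambda$ have bounded moments of every order. The products $\prod_ku_{k,a}$ are independent across $a$, with mean $d^{-q}\tr(O\rho^t)$. Hence $d^{q-1}\sum_a\prod_ku_{k,a}$ has mean $\tr(O\rho^t)$ and variance $\lesssim1/d$.

For each $k\in[q]$, spend $N\le d$ rounds measuring, with exponent $r_k$, the POVM
\[
\frac{(x_{k+1,a}+\omega x_{k,a})(x_{k+1,a}+\omega x_{k,a})^*}{4\Lambda},\qquad a\in[d],\quad\omega\in\{1,\mathrm i,-1,-\mathrm i\},
\]
completed by a null outcome. Let $\hat u_{k,a}$ be $\Lambda/N$ times the sum of $\sigma\omega$ over those rounds whose outcome has index $a$. The estimator is $d^{q-1}\sum_a\prod_k\hat u_{k,a}$.

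Condition on the seed. The vectors $\xi_k=\hat u_k-u_k$ are independent and centered, by the computation following \eqref{eq:polar}, so the estimator is unbiased. A round returns index $a$ with probability at most $b_a/\Lambda$. For any fixed coefficients $v_a$ we therefore have
\begin{equation}\label{eq:diag-cov}
\E\Big|\sum_av_a\xi_{k,a}\Big|^2\le\frac\Lambda N\sum_a|v_a|^2b_a .
\end{equation}
Expand $\prod_k(u_{k,a}+\xi_{k,a})$, and consider the term in which a nonempty set $J\subseteq[q]$ of the factors are $\xi$'s. Apply \eqref{eq:diag-cov} to one $k\in J$ conditionally on the others, and then to each remaining $k\in J$ coordinate by coordinate. The second moment of this term is at most
\[
d^{2q-2}\sum_a(\Lambda b_a/N)^{|J|}\,b_a^{2(q-|J|)} .
\]
Its expectation over the seed is $\lesssim d^{-1}(d/N)^{|J|}$. The total variance is thus $\lesssim d^{q-1}/N^q$.

If a suitable constant multiple of $(d^{q-1}/\eps^2)^{1/q}$ is at most $d$, take $N$ to be that number, rounded up. Otherwise $d\lesssim\eps^{-2}$, and we average $O(1/(d\eps^2))$ independent repetitions with $N=d$. In both cases $O(\rate_h(d,\eps))$ rounds bring the variance below $\eps^2/3$. \qed

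\section{Discussion}

We have determined the cost of estimating a fixed moment with any fixed number of replicas, with or without adaptivity. Several questions remain open.

\medskip
\noindent{\bf The transition range.} We truncate the series \eqref{eq:neumann} at an order that depends on $\gamma$, and our constants grow as $\gamma\to0$. We expect the rate $\rate_h$ to be correct for $d^{-1/2}<\eps<d^{-1/2+o(1)}$ as well, but we have not proved this.

\medskip
\noindent{\bf Growing $s$ and $t$.} We have not tracked the dependence of the constants on $s$ and $t$. Doing so would make Corollary~\ref{cor:spectral} quantitative in $\eps$.

\medskip
\noindent{\bf Low-rank states.} Our hard states have full rank, and the proof uses $X\succeq I$ in an essential way. It does not apply to rank testing, for which \cite{YLD} gives a lower bound of order $\sqrt d$.

\medskip
\noindent{\bf Reusable registers.} In our model no quantum information survives a round. A device that can reset and reload one register while keeping another is more powerful for moments \cite{YLD}. It would be interesting to find the sample complexity when only a few qubits persist between rounds.

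\appendix

\section{Proof of Lemma~\ref{lem:derivatives}}\label{app:derivatives}

Throughout this appendix $X\succeq I$ is fixed, $T=\tr X\ge d$, and $\delta=n/d\le d^{-\gamma}$. All probabilities refer to the record of a protocol with \emph{at most} $n$ rounds run on $X/T$. We write $\E_{i-1}$ for expectation given the first $i-1$ outcomes.

\subsection{The derivatives of one round}

For $1\le r\le s$, define an operator $Z_i^{(r)}$ on $(\C^d)^{\otimes r}$ by
\[
\big(Z_i^{(r)}\big)_{(a_1,\dots,a_r),(b_1,\dots,b_r)}=\frac{\D_{a_1b_1}\cdots\D_{a_rb_r}\varphi_i}{\varphi_i}.
\]
Derivatives of $\varphi_i$ of order greater than $s$ vanish.

\begin{lem}\label{lem:Z}
The operators $Z_i^{(r)}$ satisfy
\begin{equation}\label{eq:Z}
Z_i^{(r)}\succeq0,\qquad\tr Z_i^{(r)}\le s!,\qquad\E_{i-1}Z_i^{(r)}=(s)_r\,T^{-r}I .
\end{equation}
Moreover, for every nonempty $J\subseteq[r]$ and every $\Lambda>0$,
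\begin{equation}\label{eq:chernoff}
\mathbb P\Big\{\Big\|\sum_i\tr_{J^c}Z_i^{(r)}\Big\|>\Lambda\Big\}\le e\,d^{\,s-\gamma\Lambda/s!}.
\end{equation}
\end{lem}

\begin{proof}
The operator $\varphi_iZ_i^{(r)}$ is a sum of $(s)_r$ terms, one for each ordered choice of $r$ of the $s$ tensor factors. Each term is obtained from $\Psi_i\Psi_i^*$ by conjugating the other $s-r$ factors with $X^{1/2}$ and tracing them out. It is positive semidefinite, and its trace is at most $\varphi_i$ because $I\preceq X$. The conditional law of $\Psi_i$ is $d^sT^{-s}\varphi_i\,\mu(\mathrm d\Psi)$ for some $\mu$ obeying \eqref{eq:isotropy}. The factor $\varphi_i$ cancels, and each term contributes $T^{-s}T^{s-r}I$ to the conditional mean. This proves \eqref{eq:Z}.

For \eqref{eq:chernoff} we use the method of Ahlswede and Winter \cite{AW}. Let $H_i=\tr_{J^c}Z_i^{(r)}/s!$. Then $0\preceq H_i\preceq I$ and $\E_{i-1}H_i\preceq I/d$. With $\tau=\log(1/\delta)$, convexity gives $e^{\tau H_i}\preceq I+H_i/\delta$, so $\E_{i-1}e^{\tau H_i}\preceq(1+1/n)I$. The Golden--Thompson inequality $\tr e^{A+B}\le\tr(e^Ae^B)$, applied round by round, yields $\E\tr\exp(\tau\sum_iH_i)\le e\,d^s$. Markov's inequality finishes the proof.
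\end{proof}

\subsection{Graphical tools}

\begin{defn}[\textbf{Diagrams}]
An \emph{open diagram} $\Gamma$ consists of finitely many \emph{paths}, each a possibly empty ordered list of \emph{slots}, together with a partition of the slots into \emph{blocks} of size at most $s$. The \emph{size} of $\Gamma$ is the number of slots.

Suppose that each block $k$, of size $r_k$, is assigned an operator $W_k$ on $(\C^d)^{\otimes r_k}$. Each slot then carries one row index and one column index of that operator. The \emph{value} of the diagram is obtained by multiplying the entries of all the $W_k$, identifying the column index of each slot with the row index of the next slot on its path, and summing over the identified indices. Each path keeps an \emph{open row} at its start and an \emph{open column} at its end. An empty path contributes the identity matrix.

Two paths are linked if they meet a common block, and $c(\Gamma)$ denotes the number of connected components. A \emph{closed diagram} is a diagram with a single path whose two open indices are identified and summed.
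\end{defn}

We use the same letter for a diagram and its value. The value of an open diagram is the tensor product of the values of its components. When all blocks are singletons, each component is an ordinary matrix product.

The next lemma replaces submultiplicativity of the operator norm. Bounding a network by contracting its vertices in a suitable order is a known technique \cite{MS,DNY}. The point here is that a suitable order always exists once each block is split in two.

\begin{lem}\label{lem:contraction}
Let $\Gamma$ be a connected open diagram with $q$ blocks. Suppose that $W_k\succeq0$ and $\|\tr_{J^c}W_k\|\le\Lambda$ for every block $k$ and every nonempty set $J$ of its slots. Then contracting any tensor $z$ with $\Gamma$ along a nonempty set of open rows of $\Gamma$ gives a tensor of norm at most $\Lambda^q\|z\|_\F$. The same holds for columns.
\end{lem}

\begin{proof}
The case of an empty path is trivial, so let $q\ge1$. With $V_k=W_k^{1/2}$ we have $(W_k)_{ab}=\sum_e(V_k)_{ae}\overline{(V_k)_{be}}$. Replace block $k$ by two vertices. The vertex $V_k$ carries the row indices of the block, the vertex $\bar V_k$ carries its column indices, and the two are joined by an edge $e_k$.

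Split the indices of either vertex into two nonempty groups, and view the vertex as a matrix from one group to the other. The group not containing $e_k$ is a nonempty set $J$ of slots. The squared operator norm of this matrix is $\|\tr_{J^c}W_k\|\le\Lambda$.

Form a graph on these $2q$ vertices, with an edge for every summed index. Add a source, joined to the open rows along which $z$ is contracted. Add a sink, joined to all other open indices, and join the source to the sink. We claim that this graph is $2$-connected.

Deleting the source or the sink leaves a connected graph, because $\Gamma$ is connected and is attached to both. Suppose that deleting some $V_k$ leaves a component $\mathcal S$ containing neither the source nor the sink. Some path of $\Gamma$ visits $\mathcal S$. Traverse this path from its start. Whenever it arrives at $V_k$, it leaves along $e_k$. It can enter $\mathcal S$ only from $V_k$, so $\bar V_k\in\mathcal S$. It can exit $\mathcal S$ only to $V_k$, and then it returns to $\mathcal S$ at once. So the path never reaches the sink, which is a contradiction. Deleting $\bar V_k$ is handled by traversing paths backwards. This proves the claim.

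By the $st$-numbering theorem \cite{LEC}, the vertices of a $2$-connected graph can be ordered so that the two ends of a prescribed edge come first and last, and every other vertex has both an earlier and a later neighbour. Order the vertices in this way from the source to the sink. Starting from $z$, contract them one at a time. Each vertex acts as a matrix from its edges to earlier vertices to its edges to later vertices, and both groups are nonempty. Each of the $2q$ steps therefore multiplies the norm by at most $\sqrt\Lambda$. The statement for columns is symmetric.
\end{proof}

\subsection{Second moments of diagrams}

Fix a colouring $\chi$ of the rounds, and let the blocks of a diagram be labelled by distinct colours. Assign to block $k$ the operator
\[
W_k=\sum_{i:\,\chi(i)=k}Z_i^{(r_k)} .
\]
We write $W_k(i)$ and $\Gamma(i)$ for the quantities obtained from the first $i$ rounds only.

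\begin{lem}\label{lem:moments}
The following bounds hold uniformly over protocols and colourings, with constants depending only on the diagram, $s$ and $\gamma$.
\begin{itemize}
\item[(a)] An open diagram $\Gamma$ of size $m$ satisfies $\E\|\Gamma\|_\F^2\lesssim d^{\,c(\Gamma)}\delta^{\ell(m)}$.
\item[(b)] A closed diagram $U$ of size $m$ satisfies $\Var U\lesssim n\,\delta^{\ell(m-s)}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We use induction on $m$. If $m=0$, then $\Gamma$ is a tensor product of $c(\Gamma)$ identity matrices, and the claim is clear. Let $m\ge1$, and write $c=c(\Gamma)$ and $\Delta_i=\Gamma(i)-\Gamma(i-1)$. Since $\Gamma(0)=0$, orthogonality of martingale differences gives
\begin{equation}\label{eq:doob}
\E\|\Gamma\|_\F^2\le2\sum_i\E\|\Delta_i\|_\F^2+2n\sum_i\E\|\E_{i-1}\Delta_i\|_\F^2 .
\end{equation}
Consider a round $i$ whose colour $k$ labels a block, of size $r$; all other rounds have $\Delta_i=0$. By multilinearity, $\Delta_i$ is the value of $\Gamma$ with $Z_i^{(r)}$ in block $k$ and $W_{k'}(i-1)$ in every other block $k'$.

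\medskip
\noindent\emph{Step 1: the conditional mean.} Let $\Gamma^{-k}$ be the diagram obtained by deleting the slots of block $k$ from their paths. It has size $m-r$ and at most $c+r-1$ components. By \eqref{eq:Z}, $\E_{i-1}\Delta_i=(s)_rT^{-r}\,\Gamma^{-k}(i-1)$. By induction and \eqref{eq:level-step},
\[
n^2\,\E\|\E_{i-1}\Delta_i\|_\F^2\lesssim n^2d^{-2r}d^{\,c+r-1}\delta^{\ell(m-r)}\le d^{\,c}\delta^{2+\ell(m-r)}\le d^{\,c}\delta^{\ell(m)} .
\]
This bounds the second sum in \eqref{eq:doob}.

\medskip
\noindent\emph{Step 2: cutting out the block.} Let $\Gamma^\circ$ be the open diagram obtained by removing the slots of block $k$ and \emph{cutting} the paths there, keeping any empty pieces. We evaluate it at time $i-1$. Write $Z_i^{(r)}=\sum_\alpha v_\alpha v_\alpha^*$. Then $\Delta_i$ is the sum over $\alpha$ of $\Gamma^\circ$ contracted with $v_\alpha$ along $r$ of its open columns and with $\bar v_\alpha$ along $r$ of its open rows.

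Call a component of $\Gamma^\circ$ \emph{left} if it is attached to $v_\alpha$, and \emph{right} if it is attached to $\bar v_\alpha$. A component may be both. There are at most $r$ left components and at most $r$ right components. Exactly $c-1$ components are neither, namely the components of $\Gamma$ that do not contain block $k$.

Let $\mathcal B$ consist of the components that are right but not left, and let $\mathcal B'$ consist of those that are left but not right. Their sizes sum to at most $m-r$. Assume that $\mathcal B$ has the smaller size; the other case is symmetric, with rows and columns exchanged. Write $\Gamma^\circ=\mathcal A\otimes\mathcal B$. The diagram $\mathcal A$ contains all left components, and its size $m'$ satisfies
\begin{equation}\label{eq:A}
\frac{m-r}2\le m'<m,\qquad c(\mathcal A)\le c-1+r .
\end{equation}

\medskip
\noindent\emph{Step 3: the size of an increment.} Let $\mathcal G_{i-1}$ be the event that the operators $W_{k'}(i-1)$ satisfy the hypothesis of Lemma~\ref{lem:contraction} with a constant $\Lambda$, to be chosen. This event is determined by the first $i-1$ outcomes.

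Denote by $\mathcal Av_\alpha$ the contraction of $\mathcal A$ with $v_\alpha$, and by $v_\alpha^*\mathcal B$ the contraction of $\bar v_\alpha$ with $\mathcal B$. The $\alpha$-th term of $\Delta_i$ is a contraction of these two tensors, so its norm is at most the product of their norms. Every component of $\mathcal B$ is attached to $\bar v_\alpha$ along a nonempty set of rows. Applying Lemma~\ref{lem:contraction} to these components in turn gives $\|v_\alpha^*\mathcal B\|_\F\lesssim\|v_\alpha\|$ on $\mathcal G_{i-1}$. By Cauchy--Schwarz and $\sum_\alpha\|v_\alpha\|^2\le s!$,
\[
\|\Delta_i\|_\F^2\lesssim\sum_\alpha\|\mathcal Av_\alpha\|_\F^2\qquad\text{on }\mathcal G_{i-1}.
\]
The right side is linear in $Z_i^{(r)}$. By \eqref{eq:Z}, its conditional mean is $(s)_rT^{-r}\|\mathcal A\|_\F^2$. Induction and \eqref{eq:A} now give
\begin{equation}\label{eq:increment}
n\,\E\big[\|\Delta_i\|_\F^2\mathbf 1_{\mathcal G_{i-1}}\big]\lesssim n\,d^{-r}d^{\,c-1+r}\delta^{\ell(m')}=d^{\,c}\delta^{1+\ell(m')} .
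\end{equation}
In the adaptive case this is at most $d^{\,c}\delta^{\ell(m)}$, by \eqref{eq:level-half}.

All entries of the $W_{k'}$ are at most $s!\,d$ in modulus. Hence $\|\Delta_i\|_\F^2\lesssim d^{L}$ always, with $L$ depending only on the diagram. By \eqref{eq:chernoff} and positivity of the $Z_i^{(r)}$, we can choose the constant $\Lambda$ so that $\mathbb P(\mathcal G_{i-1}^c)\lesssim d^{-L-1-\ell(m)}$. Since $1/d\le\delta\le 1$, the events $\mathcal G_{i-1}^c$ contribute $\lesssim\delta^{\ell(m)}$ to \eqref{eq:doob}. This proves (a) for adaptive protocols.

\medskip
\noindent\emph{Step 4: nonadaptive protocols.} Here the rounds are independent, so we may reorder them. Take a nonempty component of $\Gamma$, and join two of its blocks if they contain consecutive slots of a path. This graph is connected, so it has a block $k$ whose removal does not disconnect it. Put the rounds of colour $k$ last. The value of $\Gamma$ is zero before them, so only these rounds have $\Delta_i\ne0$.

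All remaining blocks of the chosen component lie in a single component of $\Gamma^\circ$. Hence $\mathcal B$ or $\mathcal B'$ has size zero, and $m'=m-r$. By \eqref{eq:level-step}, the right side of \eqref{eq:increment} is again at most $d^{\,c}\delta^{\ell(m)}$. The rest of the argument is unchanged.

\medskip
(b) We again use induction on $m$. For $m=0$ the value is the constant $d$. For $m\ge1$, cutting out a block of size $r$ leaves an open diagram $\Gamma^\circ$ with $r$ paths and size $m-r$. The increment $\Delta_i$ is obtained by contracting all of its columns with $v_\alpha$ and all of its rows with $\bar v_\alpha$. Thus $|\Delta_i|^2\le s!\sum_\alpha\|\Gamma^\circ v_\alpha\|^2$. By \eqref{eq:Z} and part (a),
\[
\E|\Delta_i|^2\lesssim d^{-r}\,d^{\,r}\delta^{\ell(m-r)}\le\delta^{\ell(m-s)} .
\]
The martingale part of $U$ therefore has variance $\lesssim n\delta^{\ell(m-s)}$. The remaining part is
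\[
\sum_i\E_{i-1}\Delta_i=\sum_i(s)_{r}\,T^{-r}\,U^{-k}(i-1),
\]
where $k$ and $r$ depend on $i$ through the colouring. The coefficients are deterministic and sum to $O(\delta)$. By induction and \eqref{eq:level-step}, this part has variance $\lesssim\delta^2\,n\,\delta^{\ell(m-2s)}\le n\delta^{\ell(m-s)}$.
\end{proof}

\subsection{Completing the proof}

Apply the product rule to \eqref{eq:likelihood}. Each of the $m$ derivatives in $\D^mf$ falls either on $(\tr X)^{-sn}$ or on one of the $\varphi_i$. We have $\D_{ab}\tr X=\mathbf 1_{\{a=b\}}$. So if $j$ derivatives fall on the normalization, they delete $j$ slots and produce the deterministic factor
\[
\kappa_j=(-1)^j\,sn(sn+1)\cdots(sn+j-1)\,T^{-j},\qquad|\kappa_j|\lesssim\delta^j .
\]
Group the other derivatives according to the round on which they fall. This gives
\[
\frac{\D^mf}{f}=\sum_{j=0}^m\binom mj\kappa_j\sum_\pi H_\pi .
\]
Here $\pi$ ranges over the partitions of a path with $m-j$ slots into blocks of size at most $s$. If $\pi$ has $q$ blocks, then $H_\pi$ is the sum, over \emph{distinct} rounds $i_1,\dots,i_q$, of the value of the corresponding diagram with $Z_{i_k}^{(r_k)}$ in block $k$. For $j=m$ the inner sum is the identity matrix.

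As in \cite{Liu}, colour the rounds independently and uniformly with $q$ colours. A tuple of distinct rounds receives the colours $1,\dots,q$ with probability $q^{-q}$, and a tuple with a repeated round never does. Hence $H_\pi$ is $q^q$ times the average over colourings of an open diagram with one path. Likewise, $\tr H_\pi$ is $q^q$ times the average of a closed diagram. Jensen's inequality, Lemma~\ref{lem:moments} and \eqref{eq:level-step} yield
\[
\E_X\Big\|\frac{\D^mf}f\Big\|_\F^2\lesssim\sum_{j=0}^m\delta^{2j}\,d\,\delta^{\ell(m-j)}\lesssim d\,\delta^{\ell(m)},\qquad
\Var_X\frac{\tr\D^mf}f\lesssim\sum_{j=0}^m\delta^{2j}\,n\,\delta^{\ell(m-j-s)}\lesssim n\,\delta^{\ell(m-s)} .
\]
Finally, \eqref{eq:isotropy} shows that $\int f\,\mathrm d\nu=1$ identically in $X$. Differentiating, we get $\E_X[\tr\D^mf/f]=\int\tr\D^mf\,\mathrm d\nu=0$. The variance above is therefore the second moment, and Lemma~\ref{lem:derivatives} follows. \qed

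\section{Proof of Lemma~\ref{lem:merge}}\label{app:merge}

We check the three properties in Definition~\ref{def:estimate}. Let $\mathcal F$ be the $\sigma$-field generated by the two input estimates.

\medskip
\noindent{\bf Unbiasedness.} For every square matrix $H$, Wick's formula gives
\[
\int zz^*\,(z^*Hz)\,\mathcal N(\mathrm dz)=H+\tr(H)\,I .
\]
Take $H=F^*\rho^rF/\Lambda$ and read off the upper right block, to which the identity does not contribute. By Lemma~\ref{lem:signed}, one round gives $\E[\sigma xy^*\mid\mathcal F]=B_1^*\rho^rA_2/\Lambda$, where a null outcome counts as zero. Therefore
\begin{equation}\label{eq:cond-mean}
\E[AB^*\mid\mathcal F]=(A_1B_1^*)\,\rho^r\,(A_2B_2^*) .
\end{equation}
The two inputs are independent, so (i) follows.

\medskip
\noindent{\bf Size.} Given $\mathcal F$, the number $L$ of non-null outcomes is binomial, with $N$ trials and success probability
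\begin{equation}\label{eq:success}
\pi_0=\tr(F^*\rho F)/\Lambda\le\big(w(B_1)+w(A_2)\big)/\Lambda .
\end{equation}
Its conditional $L^p$ norm is at most $C_p(N\pi_0+1)$. The variable $\Lambda/R^j$ has bounded moments, and $R^j\le N$. It follows that $L\Lambda/N$ has bounded moments of every order.

Given $\mathcal F$ and $L$, the vectors $z_i$ are independent, with density proportional to $z^*F^*\rho Fz$ with respect to $\mathcal N$. This law is a mixture of laws with density $|v^*z|^2$, where $v$ is a unit eigenvector of $F^*\rho F$. Such a law differs from $\mathcal N$ only in the coordinate along $v$. We can thus write $z_i=z_i^0+\zeta_iv_i$, where the $z_i^0$ are independent standard Gaussian vectors, the $v_i$ are unit vectors, and the scalars $\zeta_i$ have moments bounded by absolute constants.

Let $G=[\,x_1\ \cdots\ x_L\,]$, and assume $L\ge1$, as otherwise $A$ and $B$ are empty. Then $G$ is a standard Gaussian matrix $G^0$ plus a matrix whose squared Frobenius norm is at most $\sum_i|\zeta_i|^2$. For a fixed matrix $M$, Chevet's inequality and Gaussian concentration \cite{Vershynin} bound the $L^p$ norm of $\|MG^0\|$ by $C_p(\|M\|_\F+\sqrt L\|M\|)$. Hence, conditionally on $\mathcal F$ and $L$,
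\begin{equation}\label{eq:gauss}
\big\|\,\|MG\|_\F^2\,\big\|_{L^p}\le C_p\,L\|M\|_\F^2,\qquad
\big\|\,\|MG\|^2\,\big\|_{L^p}\le C_p\big(\|M\|_\F^2+L\|M\|^2\big).
\end{equation}
The signs $\sigma_i$ affect neither norm. Apply the first bound with $M=\Omega^{1/2}A_1$ and the second with $M=A_1$, and use $\|A_1\|_\F^2\le d\,w(A_1)$. The conditional $L^p$ norms of $w(A)$ and $\|A\|^2$ are then at most $C_p$ times
\[
\frac{L\Lambda}N\,w(A_1)\qquad\text{and}\qquad\frac dN\,\Lambda\,w(A_1)+\frac{L\Lambda}N\,\|A_1\|^2,
\]
respectively. Since $d/N\le R$, H\"older's inequality gives (ii) for $A$ at level $j+1$. The argument for $B$ is the same.

\medskip
\noindent{\bf Variance.} Given $\mathcal F$, the matrix $Y=\Omega^{1/2}AB^*\Omega^{1/2}$ is an average of $N$ independent terms. Each term is either zero or the rank-one matrix $\Lambda\sigma(\Omega^{1/2}A_1x)(\Omega^{1/2}B_2y)^*$. By \eqref{eq:success}, \eqref{eq:gauss} with $L=1$, and Cauchy--Schwarz, the trace norm of a term has conditional second moment
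\[
\lesssim\Lambda^2\pi_0\,w(A_1)\,w(B_2)\le\Lambda\big(w(B_1)+w(A_2)\big)\,w(A_1)\,w(B_2).
\]
The expectation of the right side is $\lesssim R^j$. The trace norm dominates both $\|\cdot\|_\F$ and $|\tr(M\,\cdot)|$ for $\|M\|\le1$. So the expected conditional variances of $Y$ and of $\tr(MY)$ are $\lesssim R^j/N$.

It remains to bound the fluctuations of the conditional mean. Let $Y_1$ and $Y_2$ be the matrices of Definition~\ref{def:estimate} for the two inputs, and let $Q=\Omega^{-1/2}\rho^r\Omega^{-1/2}$, so that $\|Q\|\le1$. By \eqref{eq:cond-mean},
\[
\E[Y\mid\mathcal F]-\E Y=(Y_1-\E Y_1)\,Q\,Y_2+(\E Y_1)\,Q\,(Y_2-\E Y_2).
\]
The trace norm of this difference is at most
\[
\|Y_1-\E Y_1\|_\F\|Y_2\|_\F+\|\E Y_1\|_\F\|Y_2-\E Y_2\|_\F .
\]
We have $\E\|Y_i\|_\F^2\le\E[w(A_i)w(B_i)]\lesssim1$. By independence and property (iii) of the inputs, the displayed quantity has second moment $\lesssim R^j/N$. Together with the previous paragraph, this proves (iii). \qed

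\end{document}
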